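\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\inner}[2]{\left\langle #1,#2\right\rangle}

\title[Local Surjectivity at Static Metrics]
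{Local Surjectivity of Scalar Curvature and Boundary Mean Curvature at Static Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
The Fischer--Marsden theorem and its boundary versions give local
surjectivity of the curvature map at metrics without static
potentials. We show that this hypothesis can be almost entirely
removed. On a compact connected manifold of dimension $n\ge3$ with
empty or connected boundary, the map $g\mapsto(R_g,H_g)$ is locally
surjective at every metric, except possibly at Ricci-flat metrics with
totally geodesic boundary. Outside this class it has a continuous local
right inverse with an optimal square-root bound. For disconnected
boundary, the same holds if $R_g\ge0$ somewhere or if $H_g$ does not
change sign. Without these assumptions there is a second exceptional
family, and one further configuration that we leave undecided. On a
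closed manifold, scalar curvature and volume can be prescribed together
near every non-Einstein metric.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about scalar curvature is whether every small change
of it is produced by a small change of the metric. Fischer and Marsden
\cite{FM} and Bourguignon \cite{Bourguignon} showed that on a closed
manifold this is so whenever the adjoint
\[
 L^*u=-(\Delta u)g+\Hess u-u\Ric
\]
of the linearized scalar curvature has trivial kernel. Metrics with
$\ker L^*\ne\{0\}$ are called \emph{static}. Fischer and Marsden
expected the closed static metrics to be Ricci-flat or round, which
would have answered the question at all other metrics. This expectation
was disproved by Kobayashi \cite{Kobayashi} and Lafontaine
\cite{Lafontaine}, and no classification of static metrics is known.

On a manifold with boundary, one prescribes the boundary mean curvature
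$H$ together with the scalar curvature $R$. The adjoint operator is then
\[
 \Phi^*u=(L^*u,\;u_\nu\hat g-uh),
\]
where $\nu$, $\hat g$ and $h$ are the outward unit normal, the induced
metric and the second fundamental form of the boundary. Nonzero elements
of $\ker\Phi^*$ are called \emph{boundary static potentials}; we call
them \emph{potentials} for short. Cruz and Vit\'orio \cite{CV} proved
local surjectivity in the absence of potentials. Localized versions are
due to Corvino \cite{Corvino} in the interior and to Sheng
\cite{Sheng} at the boundary. These theorems motivate the study of
manifolds that do carry potentials; see \cite{CN,Medvedev,SZ}. In
particular, Sheng and Yi \cite{SY} classified the complete manifolds for
which $\ker\Phi^*$ has the largest possible dimension.

Here we return to the deformation problem and ask which of these
manifolds really obstruct it. We answer this without classifying them.

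\begin{definition}\label{def:surjective}
Let $F$ be one of the maps $g\mapsto(R_g,H_g)$ and
$g\mapsto(R_g,\Vol_g)$ on the smooth metrics of a compact manifold. We
call $F$ \emph{locally surjective at $g$} if the image of every
$C^\infty$-neighborhood of $g$ contains a $C^\infty$-neighborhood of
$F(g)$.

Fix $\alpha\in(0,1)$, and let $Y^k$ be
$C^{k,\alpha}(M)\times C^{k+1,\alpha}(\partial M)$ or
$C^{k,\alpha}(M)\times\R$, respectively. We say that $F$ has a
\emph{square-root inverse at $g$} if, for every $k\ge0$, there are a
constant $C$ and a continuous map $y\mapsto g_y$, from a neighborhood of
$0$ in $Y^k$ to the $C^{k+2,\alpha}$ metrics, such that
\begin{equation}\label{eq:sqrt}
 F(g_y)=F(g)+y,\qquad
 \|g_y-g\|_{C^{k+2,\alpha}}\le C\|y\|_{Y^k}^{1/2},
\end{equation}
and $g_y$ is smooth whenever $y$ is smooth.
\end{definition}

The second property implies the first. If $\partial M$ is empty, all
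boundary terms and conditions are to be omitted. Our main result is the
following.

\begin{theorem}[Local surjectivity]\label{thm:main}
Let $(M^n,g)$, $n\ge3$, be a compact connected Riemannian manifold whose
boundary is empty or connected.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Unless $g$ is Ricci-flat with totally geodesic boundary, $(R,H)$
has a square-root inverse at $g$. In particular, it is locally
surjective at $g$.
\item If $g$ is Ricci-flat with totally geodesic boundary, then $(R,H)$
is locally surjective at $g$ if and only if $g$ is a $C^\infty$-limit of
metrics with constant positive scalar curvature and minimal boundary.
\end{enumerate}
\end{theorem}

Thus the scalar curvature map of a closed manifold is locally surjective
at every metric that is not Ricci-flat. The conclusion that the
Fischer--Marsden conjecture would have given is therefore true, although
the conjecture is false, and it holds at the round sphere as well. For
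instance, $n(n-1)+\varepsilon x_1$ is the scalar curvature of a metric
within $O(|\varepsilon|^{1/2})$ of the round metric on $\Sph^n$ in any
given $C^k$-norm. By the Kazdan--Warner identity \cite{KW75}, no
conformal metric has this scalar curvature when $\varepsilon\ne0$.

We next allow several boundary components.

\begin{theorem}[The possible obstructions]\label{thm:general}
Let $(M^n,g)$, $n\ge3$, be a compact connected Riemannian manifold,
possibly with boundary. Suppose that $(R,H)$ has no square-root inverse
at $g$. Then $\ker\Phi^*$ is spanned by one positive function and, after
a constant rescaling of $g$, one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $g$ is Ricci-flat and $\partial M$ is totally geodesic;
\item $M=[t_0,t_1]\times N$ and $g=dt^2+e^{2t}g_N$, where $(N,g_N)$ is
closed and Ricci-flat;
\item $R=-n(n-1)$, one boundary component has constant mean curvature
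$H\ge n-1$, and another has constant mean curvature $H<-(n-1)$.
\end{enumerate}
\end{theorem}

Cases (i) and (ii) both occur; see Section~\ref{sec:sharpness}. We have
neither found an obstructed metric in case (iii) nor excluded one. Since
(ii) and (iii) require $R<0$ and mean curvatures of both signs, we obtain
the following statement.

\begin{corollary}\label{cor:signs}
The conclusions of Theorem~\ref{thm:main} hold for any number of boundary
components if $R_g\ge0$ at some point, or if $H_g\ge0$, or if $H_g\le0$.
Moreover, on any compact connected manifold of dimension $n\ge3$, the map
$(R,H)$ has a square-root inverse at every metric with
$\dim\ker\Phi^*\ge2$.
\end{corollary}

A large kernel is therefore never an obstruction. In particular, local
surjectivity holds at all the balls and annuli in the compact
classification of \cite{SY} in dimensions $n\ge3$.

The same method applies when the volume is also prescribed. Corvino,
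Eichmair and Miao \cite{CEM} solved this problem when $L^*u=cg$ has no
nontrivial solution $(u,c)$ with $c\in\R$. On a closed manifold, the
assertion that a solution with $c\ne0$ forces $g$ to be Einstein is the
critical point conjecture of Besse \cite[Remark~4.48]{Besse}. We do not
decide that conjecture, but we obtain the deformation theorem that it
would imply, and we obtain it at static metrics too.

\begin{theorem}[Scalar curvature and volume]\label{thm:volume}
Let $(M^n,g)$, $n\ge3$, be closed, connected and not Einstein. Then
$(R,\Vol)$ has a square-root inverse at $g$.
\end{theorem}

The proofs have an analytic part and a geometric part. The analytic part
reduces the equation to a quadratic map with values in the dual of the
space of potentials. An oscillating deformation with amplitude $\chi$
contributes the functional $u\mapsto-\int u\chi^2$ to this map. If every
potential changes sign, such contributions point in all directions, and
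the equation can be solved.

The ideas used in this part have precedents. Second-order conditions for
openness are classical in control theory \cite[Chapter~20]{AS}, and the
averaged effect of short gravitational waves is well known
\cite{Burnett}. Brendle, Marques and Neves \cite{BMN} used a second-order
deformation to disprove Min-Oo's conjecture. Dahl and Kr\"oncke \cite{DK}
proved a second-order implicit function theorem for scalar curvature on
domains in Einstein manifolds. The recent preprint \cite{Flex} uses
high-frequency oscillations to prescribe scalar curvature by compactly
supported deformations, and shows that failure of rigidity implies
flexibility. For deformations that are small only in $C^0$, see
\cite{Lohkamp,C0}. We give a full proof of the version that we need.

The geometric part treats a positive potential $V$. On a closed manifold
such a potential is constant, but this argument is unavailable when there
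is a boundary; see \cite{Medvedev,SZ}. Oscillations now contribute with
only one sign. To obtain the other sign, we displace a boundary component
with normal speed $V$. We show that the resulting second variation is the
flux through that component of the cubic vector field
\[
 Z=V\,D_{DV}DV-|DV|^2DV,
\]
whose divergence is $V|\Hess V|^2+\frac{R}{n-1}V|DV|^2$. This settles the
case $R\ge0$. For $R<0$ we combine the flux formula with a known integral
identity for the trace-free Ricci tensor.

Section~\ref{sec:reduction} contains the finite-dimensional reduction,
and Section~\ref{sec:criterion} derives the surjectivity criteria.
Positive potentials are studied in Section~\ref{sec:positive}. The
theorems are proved in Section~\ref{sec:proofs}, and
Section~\ref{sec:sharpness} discusses their sharpness.

\section{The linearized map and the reduced equation}
\label{sec:reduction}

Until Section~\ref{sec:sharpness}, $(M^n,g)$ is smooth, compact and
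connected, and $n\ge3$. We write $D$ for the connection and gradient of
$g$, and $\nabla$ and $\Delta_\Sigma$ for the gradient and Laplacian of a
hypersurface $\Sigma$. Our conventions are $\Delta=\tr\Hess$,
$h(X,Y)=g(D_X\nu,Y)$ and $H=\tr h$. All integrals use the measures of the
fixed metric $g$.

We treat two cases together. In the \emph{boundary case}, $F=(R,H)$ and
$\partial M$ may be empty. In the \emph{volume case}, $F=(R,\Vol)$ and $M$
is closed. Let $X^k$ be the space of symmetric $2$-tensors of class
$C^{k+2,\alpha}$. Then $F$ is a smooth map from a neighborhood of $g$ in
$X^k$ to $Y^k$. We denote its differential at $g$ by $A$. The first
component of $A$ is
\[
 La=-\Delta\tr a+\Div\Div a-\inner{a}{\Ric}.
\]

In the two cases, respectively, we use the pairings
\[
 \bigl[(f,\psi),u\bigr]=\int_Mfu+2\int_{\partial M}\psi u,
 \qquad
 \bigl[(f,v),(u,c)\bigr]=\int_Mfu+cv.
\]
Let $\cK$ be the space of smooth $u$, or $(u,c)$, that pair to zero with
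$Aa$ for all smooth $a$. In the boundary case, Green's formula
\cite[Section~2.2]{Sheng} reads
\[
 [Aa,u]=\int_M\inner{a}{L^*u}
 +\int_{\partial M}\inner{a}{u_\nu\hat g-uh},
\]
so $\cK=\ker\Phi^*$. In the volume case, $\cK$ consists of the solutions
of
\begin{equation}\label{eq:V-static}
 L^*u+\tfrac c2g=0.
\end{equation}
Here $u$ determines $c$, so we suppress $c$ and regard $\cK$ as a space of
functions in both cases. By approximation in $C^2$, the space $\cK$
annihilates $A(X^k)$. Let $Y_0^k\subset Y^k$ be the annihilator of $\cK$.

\begin{lemma}\label{lem:right-inverse}
The space $\cK$ is finite-dimensional, and $A:X^k\to Y^k_0$ has a bounded
right inverse of the form
\[
 Gy=\varphi_yg+\beta_y,
\]
where $\beta_y$ lies in a fixed finite-dimensional space of smooth
tensors. It has the following properties:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $G$ does not depend on $k$, and $Gy$ is smooth if $y$ is smooth.
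\item Suppose that $y_m=(f_m,0)\in Y_0^k$, and that $f_m$ is bounded in
$L^\infty$ and tends weakly to zero in $L^2$. Then $Gy_m\to0$ in $C^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $P\varphi=A(\varphi g)$ and $P_0=-(n-1)\Delta-R$. In the two cases,
\[
 P\varphi=\Bigl(P_0\varphi,\ \tfrac{n-1}2\varphi_\nu-\tfrac H2\varphi\Bigr),
 \qquad
 P\varphi=\Bigl(P_0\varphi,\ \tfrac n2\int_M\varphi\Bigr).
\]
The first is a self-adjoint Robin problem. The second is a self-adjoint
elliptic operator with one scalar condition adjoined. By the Fredholm
alternative, the range of $P$ in $Y^k$ is the annihilator of a
finite-dimensional space $\cN\supset\cK$ of smooth elements. Namely, $\cN$
is $\ker P$ in the first case and $\{(u,c):P_0u+nc/2=0\}$ in the second.

By the definition of $\cK$, the map $a\mapsto[Aa,\cdot\,]|_{\cN}$ sends the
smooth tensors onto the functionals on $\cN$ that vanish on $\cK$. Choose a
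linear right inverse of this map. For $y\in Y_0^k$, let $\beta_y$ be its
value on $[y,\cdot\,]|_{\cN}$. Then $y-A\beta_y$ annihilates $\cN$. Let
$\varphi_y$ be the solution of $P\varphi_y=y-A\beta_y$ that is
$L^2$-orthogonal to $\ker P$. Schauder theory gives the boundedness of $G$
and (i).

In (ii) we have $[y_m,\cdot\,]|_{\cN}\to0$, so $\beta_{y_m}\to0$ smoothly.
The $L^p$ estimates bound $\varphi_{y_m}$ in $W^{2,p}$ for a fixed $p>n$.
Every weak limit lies in $\ker P$ and is orthogonal to $\ker P$, hence is
zero. Since $W^{2,p}\subset C^1$ is compact, (ii) follows.
\end{proof}

For $a,b\in X^k$, define elements of the dual space $\cK^*$ by
\[
 B(a,b)(u)=\tfrac12\bigl[F''(g)(a,b),u\bigr],\qquad Q(a)=B(a,a).
\]
We fix a Euclidean norm on $\cK^*$. We also choose a finite-dimensional
complement $Y_1$ of $Y_0^k$ in $Y^k$ consisting of smooth elements. In the
boundary case, if $\cK$ is spanned by a positive function, we take
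$Y_1=\R\,(1,0)$. Let $\Pi$ be the projection onto $Y_0^k$ along $Y_1$.

\begin{lemma}\label{lem:reduction}
Fix $k\ge0$. For small $a\in\ker A\subset X^k$ and small $y\in Y^k$, there
is a unique small $z=z(a,y)\in Y_0^k$ such that the metric
$g(a,y)=g+a+Gz$ satisfies
\begin{equation}\label{eq:projected}
 \Pi\bigl(F(g(a,y))-F(g)-y\bigr)=0.
\end{equation}
It depends smoothly on $(a,y)$, and $\|z\|\le C(\|a\|^2+\|y\|)$. The smooth
map
\[
 \Psi(a,y)=\bigl[F(g(a,y))-F(g)-y,\ \cdot\ \bigr]\in\cK^*
\]
satisfies
\begin{equation}\label{eq:reduced-estimates}
 \begin{aligned}
 |\Psi(a,y)-Q(a)|&\le C(\|a\|^3+\|y\|),\\
 \|\partial_a\Psi(a,y)-Q'(a)\|&\le C(\|a\|^2+\|y\|).
 \end{aligned}
\end{equation}
If $\Psi(a,y)=0$, then $F(g(a,y))=F(g)+y$. If in addition $a$ and $y$ are
smooth, then $g(a,y)$ is smooth.
\end{lemma}

\begin{proof}
At the origin, the derivative of the left side of \eqref{eq:projected} in
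$z$ is the identity, and its derivative in $a$ is zero. The implicit
function theorem gives $z$ and its bound. Since $\cK$ annihilates the range
of $A$, Taylor's formula gives
\[
 \Psi(a,0)=Q\bigl(a+Gz(a,0)\bigr)+O(\|a\|^3)=Q(a)+O(\|a\|^3).
\]
As $\Psi$ is smooth, \eqref{eq:reduced-estimates} follows. If $\Psi(a,y)=0$,
then $F(g(a,y))-F(g)-y$ lies in $Y_0^k\cap Y_1=\{0\}$.

Suppose also that $a$ and $y$ are smooth. Then $g(a,y)=g_1+\varphi g$, where
$g_1$ is a smooth metric close to $g$ and $\varphi\in C^{k+2,\alpha}$ is
small. The scalar and mean curvatures of this metric are smooth functions.
In coordinates, $\varphi$ therefore solves equations
\[
 p^{ij}(x,\varphi)\partial_i\partial_j\varphi=q(x,\varphi,\partial\varphi)
 \ \text{ in }M,\qquad
 r^i(x,\varphi)\partial_i\varphi=s(x,\varphi)\ \text{ on }\partial M,
\]
with $p,q,r,s$ smooth. Their leading coefficients are close to those of $P$,
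so the first equation is elliptic and the second is oblique. Repeated use of
Schauder regularity shows that $\varphi$ is smooth.
\end{proof}

\section{Oscillating deformations and criteria for surjectivity}
\label{sec:criterion}

Call $\chi\in C^\infty(M)$ an \emph{amplitude} if it has compact support in
a coordinate ball in the interior of $M$. Define $q_\chi\in\cK^*$ by
\[
 q_\chi(u)=-\int_Mu\chi^2.
\]
The next lemma uses the assumption $n\ge3$ in an essential way.

\begin{lemma}\label{lem:waves}
For every amplitude $\chi$, there are smooth tensors $a_m\in\ker A$ such that
$Q(a_m)\to q_\chi$, and $B(a_m,a)\to0$ for every fixed smooth tensor $a$.
\end{lemma}

\begin{proof}
Let $x$ be a coordinate function on the ball. Choose orthonormal one-forms
$\theta_1,\theta_2$ on the ball that are orthogonal to $dx$, and put
\[
 e=\frac2{|dx|}(\theta_1\otimes\theta_1-\theta_2\otimes\theta_2),\qquad
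 b_m=\frac1m\chi\sin(mx)\,e .
\]
Then $\tr e=0$, $e(Dx,\cdot)=0$ and $|e|^2|dx|^2=8$. The tensors $b_m$ are
bounded in $C^1$ and tend to zero uniformly. Moreover,
\[
 \tr b_m=0,\qquad \Div b_m=\tfrac1m\sin(mx)\Div(\chi e).
\]
Hence $Ab_m=(Lb_m,0)$ in both cases, and $Lb_m$ is uniformly bounded. It
tends weakly to zero, because $\int vLb_m=\int\inner{L^*v}{b_m}$ for smooth
$v$. Set
\[
 a_m=b_m-GAb_m\in\ker A.
\]
By Lemma~\ref{lem:right-inverse}, $a_m$ is smooth and $a_m-b_m\to0$ in $C^1$.

The quadratic term $R_2(b)$ in the expansion of $R_{g+b}$ is a universal
linear combination of complete contractions of
\[
 b\otimes D^2b,\qquad Db\otimes Db,\qquad \operatorname{Rm}\otimes b\otimes b.
\]
The quadratic terms of $H_{g+b}$ and $\Vol_{g+b}$ involve at most first
derivatives of $b$. One integration by parts therefore gives
\[
 |B(a,b)|\le C\|a\|_{C^1}\|b\|_{C^1}.
\]
So it suffices to prove both assertions with $b_m$ in place of $a_m$. Since
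$b_m$ vanishes near $\partial M$, we can move all derivatives off $b_m$ in
$B(b_m,a)$. This gives $|B(b_m,a)|\le C(a)\|b_m\|_{C^0}\to0$.

The only nonzero complete contraction of $dx\otimes dx\otimes e\otimes e$ is
$|dx|^2|e|^2$. Hence, for universal constants $c_1,c_2$,
\[
 R_2(b_m)=\chi^2|dx|^2|e|^2\bigl(c_1\cos^2(mx)-c_2\sin^2(mx)\bigr)+O(1/m).
\]
To find the constants, take $g$ Euclidean and $b=w(x_1)(dx_2^2-dx_3^2)$. With
$f_\pm=\sqrt{1\pm w}$, we have
\[
 R_{g+b}=-2\Bigl(\frac{f_+''}{f_+}+\frac{f_-''}{f_-}
 +\frac{f_+'f_-'}{f_+f_-}\Bigr),
 \qquad R_2(b)=2ww''+\tfrac32(w')^2 .
\]
Since $|b|^2=2w^2$, this gives $c_1=3/4$ and $c_2=1$. Both $\cos^2(mx)$ and
$\sin^2(mx)$ tend weakly to $1/2$, so $R_2(b_m)$ tends weakly to $-\chi^2$.
The boundary term of $Q(b_m)$ is zero, and the volume term is $O(m^{-2})$.
Thus $Q(b_m)\to q_\chi$.
\end{proof}

\begin{proposition}\label{prop:criterion}
The map $F$ has a square-root inverse at $g$ if either of the following
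holds:
\begin{enumerate}[label=\textup{(\roman*)}]
\item every nonzero element of $\cK$ changes sign;
\item $\cK$ is spanned by a positive function $V$, and $Q(a_*)(V)>0$ for some
smooth $a_*\in\ker A$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\cK=\{0\}$, take $g_y=g(0,y)$. So assume that $\cK\ne\{0\}$.

\smallskip\noindent\textit{Step 1. Directions that surround the origin.}
We choose $q_1,\dots,q_r\in\cK^*$ whose convex hull contains $0$ in its
interior. In case (ii), take $q_1=Q(a_*)$ and $q_2=q_\chi$ for any amplitude
$\chi\ne0$. In case (i), suppose that $0$ were not interior to the convex hull
of all the $q_\chi$. Separation would give $0\ne u\in\cK$ with $q_\chi(u)\le0$
for every $\chi$. Then $u\ge0$, contrary to (i). So this convex hull contains
a simplex with $0$ in its interior. Each vertex is a convex combination of
finitely many $q_\chi$, and we take these as the $q_i$.

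The $q_i$ span $\cK^*$. Since $-\varepsilon\sum q_i$ lies in their convex hull
for small $\varepsilon>0$, they also satisfy a linear relation with positive
coefficients. Hence there are a closed ball
$\mathcal B=\{|\xi|\le\rho\}\subset\cK^*$ and affine functions $\tau_i$,
positive on $\mathcal B$, such that
\[
 \sum_i\tau_i(\xi)q_i=\xi .
\]

\smallskip\noindent\textit{Step 2. An approximate inverse of $Q$.}
Given $\delta>0$, we use Lemma~\ref{lem:waves} to choose smooth
$a^1,\dots,a^r\in\ker A$, one after another, so that
\[
 |B(a^i,a^j)-\delta_{ij}q_i|<\delta\qquad\text{for all }i,j.
\]
In case (ii) we begin with $a^1=a_*$. Put
$a(\xi)=\sum_i\sqrt{\tau_i(\xi)}\,a^i$. Then
\[
 Q(a(\xi))-\xi=\sum_{i,j}\sqrt{\tau_i\tau_j}\,
 \bigl(B(a^i,a^j)-\delta_{ij}q_i\bigr).
\]
The functions $\tau_i$ do not depend on $\delta$. We may therefore fix $\delta$
so that this difference has norm at most $\eta=\frac14\min\{\rho,1\}$ in
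$C^1(\mathcal B)$.

\smallskip\noindent\textit{Step 3. The exact solution.}
Fix $k$. For $y\ne0$ and a constant $\Lambda\ge1$, put
\[
 t=\Lambda\|y\|^{1/2},\qquad T_y(\xi)=\xi-t^{-2}\Psi\bigl(ta(\xi),y\bigr).
\]
For small $t$, \eqref{eq:reduced-estimates} gives
\[
 \|T_y\|_{C^1(\mathcal B)}\le\eta+C_1(t+\Lambda^{-2}),
\]
with $C_1$ independent of $\Lambda$ and $y$. Choose first $\Lambda$ large and
then $\|y\|$ small, so that the right side is at most $2\eta$. Then $T_y$ maps
$\mathcal B$ into itself with Lipschitz constant at most $1/2$. Its fixed point
$\xi_y$ depends continuously on $y\ne0$ and satisfies $\Psi(ta(\xi_y),y)=0$.

Set $g_y=g(ta(\xi_y),y)$ and $g_0=g$. Lemma~\ref{lem:reduction} gives
\eqref{eq:sqrt}, and hence continuity at $y=0$. It also shows that $g_y$ is
smooth when $y$ is smooth.
\end{proof}

In the presence of a positive potential, there is also a necessary and
sufficient condition for local surjectivity.

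\begin{proposition}\label{prop:exceptional}
Suppose that $\ker\Phi^*$ is spanned by a positive function $V$. Then $(R,H)$ is
locally surjective at $g$ if and only if there are smooth metrics $g_j\to g$ in
$C^\infty$ and constants $c_j>0$ with
\[
 R_{g_j}=R_g+c_j,\qquad H_{g_j}=H_g .
\]
\end{proposition}

\begin{proof}
Necessity follows from the definition. For the converse, fix $k$ and write
$g_j=g+a_j+Gz_j$, where $z_j=A(g_j-g)$. Then $a_j\in\ker A$ is smooth, and
$a_j,z_j\to0$. Since $F(g_j)-F(g)\in Y_1$, uniqueness in
Lemma~\ref{lem:reduction} gives $g_j=g(a_j,0)$ for large $j$. Thus
\[
 \Psi(a_j,0)(V)=c_j\int_MV>0 .
\]
By Lemma~\ref{lem:waves}, there is a smooth $b\in\ker A$ with $Q(b)(V)<0$. Then
$\Psi(tb,0)(V)<0$ for small $t>0$.

Fix $j$ large and $t$ small. Both inequalities persist when the second argument
of $\Psi$ is replaced by a sufficiently small smooth $y$. So $\Psi(a,y)=0$ for
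some $a$ on the segment from $a_j$ to $tb$. The smooth metric $g(a,y)$ satisfies
$F(g(a,y))=F(g)+y$. It lies in any prescribed neighborhood of $g$ in $X^k$ once
$a_j$, $t$ and $y$ are small enough. As $k$ is arbitrary, $(R,H)$ is locally
surjective at $g$.
\end{proof}

\section{Positive potentials and displacement of the boundary}
\label{sec:positive}

In this section $F=(R,H)$. Taking traces in $\Phi^*u=0$ gives
\begin{equation}\label{eq:static}
 \Hess u=u\Bigl(\Ric-\frac R{n-1}g\Bigr)\ \text{ in }M,\qquad
 u_\nu=\frac H{n-1}u\ \text{ on }\partial M.
\end{equation}

\begin{lemma}\label{lem:positive}
A potential $V\ge0$ is positive on all of $M$ and spans $\ker\Phi^*$.
\end{lemma}

\begin{proof}
Suppose that $0\le u\in\ker\Phi^*$ vanishes at $p$. Then $Du(p)=0$. At a boundary
point, this uses the second equation in \eqref{eq:static} for the normal
component. The first equation is a linear ordinary differential system for
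$(u,Du)$ along any curve, so $u\equiv0$. Hence $V>0$. For any other potential
$w$, apply the same argument to $u=w-\min(w/V)\,V$.
\end{proof}

For the rest of this section, $V$ is a positive potential. Then $R$ is constant,
and each boundary component $\Sigma$ is totally umbilic with constant mean
curvature \cite[Proposition~1]{CN}. Put
\[
 \kappa=\frac R{n(n-1)},\qquad
 \lambda=\lambda_\Sigma=\frac{H|_\Sigma}{n-1},\qquad
 E=\Ric-(n-1)\kappa g .
\]
The tensor $E$ is trace-free and divergence-free, and
\begin{equation}\label{eq:V}
 \Hess V=V(E-\kappa g),\qquad \Delta V=-n\kappa V,\qquad
 h=\lambda\hat g,\qquad V_\nu=\lambda V .
\end{equation}
For $Y$ tangent to $\Sigma$, we have
$\Hess V(\nu,Y)=Y(V_\nu)-h(Y,\nabla V)$. Also
$\Delta V=\Delta_\Sigma V+HV_\nu+\Hess V(\nu,\nu)$. Therefore
\begin{equation}\label{eq:boundary-Hessian}
 \Hess V(\nu,Y)=0,\qquad
 \Hess V(\nu,\nu)=-\Delta_\Sigma V-\bigl(n\kappa+(n-1)\lambda^2\bigr)V .
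\end{equation}

\subsection{A cubic flux}

Define
\[
 Z=V\,D_{DV}DV-|DV|^2DV,\qquad J_\Sigma=\int_\Sigma\inner Z\nu .
\]

\begin{lemma}\label{lem:flux}
We have
\begin{align}
 J_\Sigma&=\lambda\int_\Sigma
 \Bigl(V|\nabla V|^2-n(\kappa+\lambda^2)V^3\Bigr),\label{eq:J}\\
 \sum_\Sigma J_\Sigma&=\int_MV\bigl(|\Hess V|^2+n\kappa|DV|^2\bigr),
 \label{eq:cubic}\\
 \int_MV|E|^2&=-(n-1)\sum_\Sigma\lambda_\Sigma(\kappa+\lambda_\Sigma^2)
 \int_\Sigma V.\label{eq:linear}
\end{align}
\end{lemma}

Identity \eqref{eq:linear} is known; see \cite[Section~3.1]{Medvedev} and
\cite[Proposition~2.1]{SZ}. We include its short proof.

\begin{proof}
By \eqref{eq:V} and \eqref{eq:boundary-Hessian}, on $\Sigma$ we have
\begin{equation}\label{eq:Znu}
 \begin{aligned}
 \inner Z\nu&=\lambda V\bigl(V\Hess V(\nu,\nu)-|\nabla V|^2-\lambda^2V^2\bigr)\\
 &=\lambda\bigl(-V^2\Delta_\Sigma V-V|\nabla V|^2-n(\kappa+\lambda^2)V^3\bigr).
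 \end{aligned}
\end{equation}
Integration by parts on $\Sigma$ gives \eqref{eq:J}.

Put $S=E-\kappa g$, so that $\Hess V=VS$ and $\Div S=0$. Then
\begin{align*}
 \Div\bigl(V^2S(DV)\bigr)&=2V\,S(DV,DV)+V^3|S|^2,\\
 \Div\bigl(|DV|^2DV\bigr)&=2V\,S(DV,DV)-n\kappa V|DV|^2 .
\end{align*}
The difference is $\Div Z$, and the divergence theorem gives \eqref{eq:cubic}.

Finally, $\Div(E(DV))=V|E|^2$. On $\Sigma$,
\[
 E(DV,\nu)=\lambda\bigl(\Hess V(\nu,\nu)+\kappa V\bigr)
 =-\lambda\bigl(\Delta_\Sigma V+(n-1)(\kappa+\lambda^2)V\bigr).
\]
This proves \eqref{eq:linear}.
\end{proof}

\subsection{The second variation}

Medvedev observed that $V|_\Sigma$ is a Jacobi field of the constant mean
curvature hypersurface $\Sigma$ \cite[Section~4]{Medvedev}. We compute the next
order of the corresponding variation.

\begin{proposition}\label{prop:second-variation}
For each boundary component $\Sigma$, there is a smooth tensor
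$a_\Sigma\in\ker A$ such that
\[
 Q(a_\Sigma)(V)=(n-1)J_\Sigma .
\]
\end{proposition}

\begin{proof}
Let $r$ be the distance from $\Sigma$ in the metric $V^{-2}g$. Choose a vector
field $X$, supported in a collar of $\Sigma$, that agrees near $\Sigma$ with the
$V^{-2}g$-gradient of $r$. Near $\Sigma$, it is normal to the level sets of $r$
and has $g$-length $V$. It points into $M$, so its flow $\iota_t:M\to M$ is a
smooth family of embeddings for $t\ge0$. For small $s\le0$, put
$g_s=\iota_{-s}^*g$.

The scalar curvature of $g_s$ is the constant $R$, and $g_s=g$ near the other
boundary components. The mean curvature of $\Sigma$ for $g_s$ is that of the
hypersurface $\Sigma_s=\iota_{-s}(\Sigma)$ for $g$. As $s$ increases, $\Sigma_s$
moves with velocity $V\nu$, where $\nu$ now denotes its unit normal extending the
outward normal of $\Sigma$. With primes denoting $s$-derivatives, the standard
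variation formulas are
\[
 H'=-\Delta_{\Sigma_s}V-\bigl(|h|^2+\Ric(\nu,\nu)\bigr)V,\qquad
 D_s\nu=-\nabla V .
\]
On any hypersurface, the equation $L^*V(\nu,\nu)=0$ reads
$\Delta_{\Sigma_s}V+V\Ric(\nu,\nu)=-HV_\nu$. Hence
\begin{equation}\label{eq:H-prime}
 H'=H\Bigl(V_\nu-\frac H{n-1}V\Bigr)-|\mathring h|^2V,
\end{equation}
where $\mathring h$ is the trace-free part of $h$.

At $s=0$, both $\mathring h$ and the expression in parentheses vanish. So $H'=0$
there. Moreover,
\[
 V'=VV_\nu,\qquad (V_\nu)'=V\Hess V(\nu,\nu)-|\nabla V|^2 .
\]
Differentiating \eqref{eq:H-prime} at $s=0$ and using \eqref{eq:Znu}, we obtain
\begin{equation}\label{eq:H-second}
 H''=(n-1)\lambda\bigl(V\Hess V(\nu,\nu)-|\nabla V|^2-\lambda^2V^2\bigr)
 =\frac{n-1}V\inner Z\nu .
\end{equation}

Let $a_\Sigma$ and $b$ be the first and second one-sided derivatives of $g_s$ at
$s=0$. Differentiating $F(g_s)$ once and twice gives
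\[
 Aa_\Sigma=0,\qquad Ab+F''(g)(a_\Sigma,a_\Sigma)=(0,H''),
\]
where $H''$ is extended by zero to the other components. Pair the second identity
with $V$. Since $[Ab,V]=0$, we get $2Q(a_\Sigma)(V)=2\int_\Sigma VH''$. Now apply
\eqref{eq:H-second}.
\end{proof}

\subsection{Manifolds with nonpositive fluxes}

\begin{proposition}\label{prop:classification}
Suppose that $J_\Sigma\le0$ for every boundary component $\Sigma$. Then, after a
constant rescaling, one of the alternatives \textup{(i)--(iii)} of
Theorem~\ref{thm:general} holds.
\end{proposition}

\begin{proof}
\textit{Case $\kappa\ge0$.}
The integrand in \eqref{eq:cubic} is nonnegative. Hence $\Hess V=0$ and every
$J_\Sigma$ is zero. By \eqref{eq:V}, $\kappa=0$ and $\Ric=0$. The function $|DV|$
is a constant $c$, and $Z=-c^2DV$. Thus
\[
 0=J_\Sigma=-c^2\lambda_\Sigma\int_\Sigma V .
\]
If $c\ne0$, this gives $\lambda_\Sigma=0$. If $c=0$, the same follows from
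$V_\nu=\lambda V$. So the boundary is totally geodesic, and (i) holds.

\smallskip\noindent\textit{Case $\kappa<0$.}
Rescale so that $\kappa=-1$. Integrating $\Delta V=nV$ gives
\[
 0<n\int_MV=\sum_\Sigma\lambda_\Sigma\int_\Sigma V,
\]
so some component $\Sigma_+$ has $\lambda>0$. By \eqref{eq:J}, a component with
$0<\lambda<1$ would have $J_\Sigma>0$. Hence there is no such component, and
$\lambda\ge1$ on $\Sigma_+$. If some component has $\lambda<-1$, then (iii) holds.

Otherwise every $\lambda_\Sigma$ lies in $[-1,0]\cup[1,\infty)$, where
$\lambda(\lambda^2-1)\ge0$. Identity \eqref{eq:linear} then forces $E=0$, and
$\lambda=1$ on $\Sigma_+$. Thus $\Hess V=Vg$, and $|DV|^2-V^2$ is constant. At a
critical point of $V|_{\Sigma}$, this constant equals $(\lambda_\Sigma^2-1)V^2$.
Taking $\Sigma=\Sigma_+$ shows that it is zero. It follows that
$\lambda_\Sigma=\pm1$ and $\nabla V=0$ on every component.

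The function $t=\log V$ now satisfies
\[
 |Dt|=1,\qquad \Hess t=g-dt^2,\qquad Dt=\lambda_\Sigma\nu\ \text{ on }\Sigma .
\]
Since $t$ is bounded, every maximal flow line of $Dt$ runs in finite time from a
component with $\lambda=-1$ to a component with $\lambda=1$. It meets both
transversally, so the pair of components is locally constant on $M$. As $M$ is
connected, there is only one such pair. The function $t$ is constant on each
component, and the flow identifies $M$ with $[t_0,t_1]\times N$. The Hessian
equation gives $g=dt^2+e^{2t}g_N$. The Ricci tensor of this metric on $TN$ is
$\Ric_{g_N}-(n-1)g$. Hence $E=0$ implies $\Ric_{g_N}=0$, and (ii) holds.
\end{proof}

\section{Proofs of the main theorems}
\label{sec:proofs}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:general}}]
By Proposition~\ref{prop:criterion}(i), some potential does not change sign. By
Lemma~\ref{lem:positive}, $\ker\Phi^*$ is then spanned by a positive function $V$.
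Proposition~\ref{prop:criterion}(ii) shows that $Q(a)(V)\le0$ for every smooth
$a\in\ker A$. So $J_\Sigma\le0$ for every $\Sigma$, by
Proposition~\ref{prop:second-variation}. Proposition~\ref{prop:classification}
completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main} and
Corollary~\ref{cor:signs}}]
In cases (ii) and (iii) of Theorem~\ref{thm:general}, the boundary is
disconnected, $R$ is a negative constant, and $H$ takes both signs. Each of our
hypotheses on $\partial M$, $R$ or $H$ excludes these cases, which proves part
(i). The assertion for $\dim\ker\Phi^*\ge2$ is contained in
Theorem~\ref{thm:general}.

If $g$ is Ricci-flat with totally geodesic boundary, then the constant $1$ is a
potential. It spans $\ker\Phi^*$ by Lemma~\ref{lem:positive}, so part (ii) follows
from Proposition~\ref{prop:exceptional}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:volume}}]
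By Proposition~\ref{prop:criterion}(i), it is enough to show that $g$ is Einstein
if \eqref{eq:V-static} has a solution with $u\ge0$ and $u\not\equiv0$. The
argument is standard; compare \cite{Hwang}.

If $u$ vanished on an open set, then $c=0$, and the first equation in
\eqref{eq:static} would give $u\equiv0$. So $\{u>0\}$ is dense. Since
$\Div L^*u=-\frac12u\,dR$, the scalar curvature is constant. The trace-free Ricci
tensor $E$ is therefore divergence-free. By \eqref{eq:V-static}, the trace-free
part of $\Hess u$ equals $uE$. Hence
\[
 \int_Mu|E|^2=\int_M\inner{\Hess u}E=0,
\]
and $E=0$.
\end{proof}

\section{Sharpness and the role of the dimension}
\label{sec:sharpness}

We first show that the Ricci-flat and warped product exceptions are needed.

\begin{example}\label{ex:flat}
A closed flat manifold has no metric of positive scalar curvature \cite{GL}. So
neither $R$ nor $(R,\Vol)$ is locally surjective at its flat metric.

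For an example with connected boundary, divide the flat product
$[-1,1]\times T^{n-1}$ by $(t,x)\mapsto(-t,x+v)$, where $v$ has order two. The
double of the quotient is a closed flat manifold. A metric with $R>0$ and $H>0$ on
the quotient would give a metric of positive scalar curvature on the double
\cite[Theorem~5.7]{GL}. Thus $(R,H)$ is not locally surjective at the flat metric.
\end{example}

\begin{example}\label{ex:cusp}
Let $M=[0,1]\times T^2$ with $g=dt^2+e^{2t}g_{\mathrm{flat}}$. Then $R=-6$, and
$H=-2$ at $t=0$ while $H=2$ at $t=1$. A well-known argument shows that no metric
strictly increases all three quantities.

Indeed, for such a metric, minimize area minus twice the enclosed volume among
surfaces that bound a region together with $\{0\}\times T^2$. Both boundary
components are strict barriers. We obtain a smooth interior surface with $H=2$,
homologous to $\{0\}\times T^2$. On each of its components $\Gamma$, stability and
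the Gauss equation give
\[
 4\pi\chi(\Gamma)\ge\int_\Gamma\bigl(R+H^2+|h|^2\bigr)>0,
\]
where $\chi(\Gamma)$ is the Euler characteristic. So all components are spheres.
These are null-homologous in $M$, a contradiction. Hence case (ii) of
Theorem~\ref{thm:general} occurs.
\end{example}

The dimension assumption cannot be dropped.

\begin{example}\label{ex:surface}
Let $g$ be the round metric on $\Sph^2$. By the continuous dependence in the
uniformization theorem, a metric $C^\infty$-close to $g$ has the form
$\phi^*(e^{2w}g)$, with $\phi$ close to the identity in $C^1$ and $w$ uniformly
small. Suppose that its scalar curvature is $2+\varepsilon x_1$ with
$\varepsilon\ne0$. The Kazdan--Warner identity \cite{KW74} gives
\[
 \int_{\Sph^2}\inner{D(x_1\circ\phi^{-1})}{Dx_1}e^{2w}=0 .
\]
But this integral is close to $\int|Dx_1|^2>0$. So Theorem~\ref{thm:main} fails
for $n=2$.
\end{example}

\begin{remark}
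The exponent in \eqref{eq:sqrt} is optimal whenever $\cK\ne\{0\}$. Choose
$u\in\cK$ and a smooth $y_0$ with $[y_0,u]=1$. If $F(g+a)=F(g)+\varepsilon y_0$ and
$a$ is small in $C^2$, then pairing with $u$ removes the linear term. This leaves
$|\varepsilon|\le C\|a\|_{C^2}^2$.
\end{remark}

\begin{remark}
Suppose that a metric without a square-root inverse exists in case (iii) of
Theorem~\ref{thm:general}. By \eqref{eq:J}, every boundary component with
$\lambda<-1$ must then satisfy
\[
 \int_\Sigma V|\nabla V|^2\ge n(\lambda^2-1)\int_\Sigma V^3>0 .
\]
In particular, this case is excluded if the potential is constant on one such
component. Whether it can be excluded in general remains open.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} A.~A. Agrachev and Yu.~L. Sachkov, \emph{Control Theory from the
Geometric Viewpoint}, Springer, 2004.

\bibitem{Besse} A.~L. Besse, \emph{Einstein Manifolds}, Springer, 1987.

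\bibitem{Bourguignon} J.-P. Bourguignon, \emph{Une stratification de l'espace des
structures riemanniennes}, Compositio Math. \textbf{30} (1975), 1--41.

\bibitem{BMN} S.~Brendle, F.~C. Marques and A.~Neves, \emph{Deformations of the
hemisphere that increase scalar curvature}, Invent. Math. \textbf{185} (2011),
175--197.

\bibitem{Burnett} G.~A. Burnett, \emph{The high-frequency limit in general
relativity}, J. Math. Phys. \textbf{30} (1989), 90--96.

\bibitem{Corvino} J.~Corvino, \emph{Scalar curvature deformation and a gluing
construction for the Einstein constraint equations}, Comm. Math. Phys.
\textbf{214} (2000), 137--189.

\bibitem{CEM} J.~Corvino, M.~Eichmair and P.~Miao, \emph{Deformation of scalar
curvature and volume}, Math. Ann. \textbf{357} (2013), 551--584.

\bibitem{CN} T.~Cruz and I.~Nunes, \emph{On static manifolds satisfying an
overdetermined Robin type condition on the boundary}, Proc. Amer. Math. Soc.
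\textbf{151} (2023), 4971--4982.

\bibitem{CV} T.~Cruz and F.~Vit\'orio, \emph{Prescribing the curvature of
Riemannian manifolds with boundary}, Calc. Var. Partial Differential Equations
\textbf{58} (2019), Paper No.~124.

\bibitem{DK} M.~Dahl and K.~Kr\"oncke, \emph{Local and global scalar curvature
rigidity of Einstein manifolds}, arXiv:2109.09556.

\bibitem{FM} A.~E. Fischer and J.~E. Marsden, \emph{Deformations of the scalar
curvature}, Duke Math. J. \textbf{42} (1975), 519--547.

\bibitem{GL} M.~Gromov and H.~B. Lawson, \emph{Spin and scalar curvature in the
presence of a fundamental group. I}, Ann. of Math. \textbf{111} (1980), 209--230.

\bibitem{Hwang} S.~Hwang, \emph{Critical points of the total scalar curvature
functional on the space of metrics of constant scalar curvature}, Manuscripta
Math. \textbf{103} (2000), 135--142.

\bibitem{KW74} J.~L. Kazdan and F.~W. Warner, \emph{Curvature functions for compact
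$2$-manifolds}, Ann. of Math. \textbf{99} (1974), 14--47.

\bibitem{KW75} J.~L. Kazdan and F.~W. Warner, \emph{Scalar curvature and conformal
deformation of Riemannian structure}, J. Differential Geom. \textbf{10} (1975),
113--134.

\bibitem{Kobayashi} O.~Kobayashi, \emph{A differential equation arising from scalar
curvature function}, J. Math. Soc. Japan \textbf{34} (1982), 665--675.

\bibitem{Lafontaine} J.~Lafontaine, \emph{Sur la g\'eom\'etrie d'une
g\'en\'eralisation de l'\'equation diff\'erentielle d'Obata}, J. Math. Pures Appl.
\textbf{62} (1983), 63--72.

\bibitem{Lohkamp} J.~Lohkamp, \emph{Scalar curvature and hammocks}, Math. Ann.
\textbf{313} (1999), 385--407.

\bibitem{Medvedev} V.~Medvedev, \emph{On static manifolds with boundary admitting a
nowhere-vanishing static potential}, arXiv:2609.11349.

\bibitem{Sheng} H.~Sheng, \emph{Localized deformation of the scalar curvature and
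the mean curvature}, arXiv:2402.08619.

\bibitem{SY} H.~Sheng and C.~Yi, \emph{Rigidity and classification of manifolds with
maximal boundary static kernels}, arXiv:2611.07620.

\bibitem{SZ} H.~Sheng and K.-W. Zhao, \emph{Obata-type rigidity on static manifolds
with boundary}, arXiv:2601.01823.

\bibitem{Flex} \emph{Local flexibility of scalar curvature and applications},
preprint, arXiv:2612.39359.

\bibitem{C0} \emph{Exactly prescribing scalar curvature by $C^0$-small metric
perturbations}, preprint, arXiv:2612.43989.

\end{thebibliography}

\end{document}
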